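\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator*{\val}{val}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Metastability for Controlled Semi-Markov Processes and Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study semi-Markov processes that depend on a small parameter and are controlled by two players with opposite interests. The distribution at time $t$ is then replaced by the value of a game with horizon $t$, which solves a nonlinear renewal equation. We prove that complete asymptotic regularity, the condition behind the linear theory of metastability, also governs this nonlinear problem. There are finitely many critical time scales, the value converges both between them and at each of them, and the resulting approximation is uniform in $t\in[0,\infty)$. No ergodicity or communication assumption is made. We deduce an ergodic theorem that involves no parameter and is uniform over all transition probabilities and mean transition times. In the absence of control, we recover the theorem of Koralov and Mohammed Imtiyas and extend it to the critical scales.
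\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60K15, 91A15, 93E20, 47H20.}
\\

{Keywords: Metastability, Semi-Markov Games, Nonlinear Renewal Equation, Asymptotic Regularity, Resolvent.}

\section{Introduction.}

A system with several stable regimes and a weak noise can be described by recording its visits to those regimes and the times between the visits (see \cite{FW}, \cite{OV}). The record is a Markov or semi-Markov process whose transition probabilities and times have many different orders of magnitude in the noise parameter $\eps$. Its distribution at time $t$ has different limits as $\eps\downarrow0$, depending on how fast $t=t(\eps)$ grows.

This double limit is well understood for uncontrolled processes. Suppose that every ratio of two products of equally many transition rates of a finite Markov chain has a limit in $[0,\infty]$. This property is called complete asymptotic regularity. It implies that there are finitely many critical time scales, and that the distribution converges between any two consecutive ones (\cite{LX}, \cite{FK1}; see also \cite{BL}). Koralov and Mohammed Imtiyas \cite{KM} proved the corresponding theorem for semi-Markov processes, and it has since been applied to degenerate diffusions \cite{KL}. The proofs go back to Freidlin's hierarchy of cycles. States are merged into clusters, and each cluster is replaced by its invariant measure.

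The problem becomes nonlinear when someone can act on the transitions. It also becomes nonlinear when the transitions are only partly known and one asks for the worst case. The second situation is common, since estimates of rare transitions are much easier to obtain than their precise asymptotics. The simplest example is the nonlinear backward equation
\begin{equation}\label{ode}
\frac{du_i}{dt}=\val_{a,b}\sum_{j\ne i}q^\eps_{ij}(a,b)\,(u_j-u_i),\qquad u(0)=g,
\end{equation}
where $\val$ is the value of a matrix game in mixed strategies. If there is only one pair $(a,b)$, this is the Kolmogorov equation of a Markov chain. If only $a$ varies, it is the Bellman equation.

We prove that metastability holds for \eqref{ode} whenever the rates are completely asymptotically regular. More generally, it holds for zero-sum semi-Markov games with finitely many actions (Theorem~\ref{main}). Since regularity can always be achieved along a subsequence, this also gives a statement without any parameter. In every such game, the value is almost constant outside a bounded number of windows of bounded length on the logarithmic time axis (Theorem~\ref{uniform}).

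The hierarchy of clusters is not available here. The optimal actions depend on the payoff and on the time that remains, so there is no fixed chain whose ergodic classes could be merged. The answer is also different in kind. The critical scales may involve fractional powers of the transition probabilities. The limits between these scales may depend on the whole distributions of the transition times, whereas in the linear case only the means matter. Finally, they may differ from the limits of the discounted values. Section~\ref{examples} has examples of all three effects.

Let us describe the closest earlier work on nonlinear problems. Singularly perturbed control of Markov chains has been studied mainly for two time scales, with discounted, average or integral costs and a given decomposition into fast classes (\cite{DQ}, \cite{BF}, \cite{YZ}). For a fixed finite stochastic game, Bewley and Kohlberg \cite{BK} proved that the discounted and the average values have a common limit. The Tauberian theorem of \cite{Zi} compares these two values in great generality, but it does not cover a terminal payoff, which is the analogue of the distribution at time $t$. The long-time behavior of a fixed equation of Bellman type is studied in \cite{DB}. Metastability for quasi-linear parabolic equations, where the nonlinearity is of another type, is treated in \cite{FK2} and \cite{IS}. We know of no earlier result on the double limit for \eqref{ode} or for semi-Markov games with an arbitrary number of scales.

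Our proof finds the time scales from a resolvent, and then follows the solution from each scale to the next by a maximum principle. It borrows several ideas. Resolvents are used for linear metastability in \cite{LMS}. The semi-algebraic approach to discounted games is due to \cite{BK}, their continuity under relative perturbations to \cite{So}, and the passage from convergent monomials to exact ones appears in \cite{OB}. The implicit scheme comes from the theory of nonlinear semigroups (\cite{CL}, \cite{BP}). The ergodic theorem of Section~\ref{ergodic} combines Ornstein's coupling of random walks \cite{Or} with a concave penalty in the manner of \cite{IL}. It also uses a pigeonhole argument of the kind that bounds the periods of nonexpansive maps \cite{LN}.

Section~\ref{assum} contains the assumptions and the main results, and Section~\ref{examples} contains examples. In Section~\ref{reduction}, we reduce the problem to an abstract theorem on nonlinear renewal equations. Its hypothesis on the resolvent is verified in Section~\ref{resolvent}. Section~\ref{critical} treats one critical scale, and Section~\ref{ergodic} treats the interval that follows it. The proofs are completed in Section~\ref{final}.

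\section{Assumptions on the game and statement of the main results.}\label{assum}

The parameter $\eps$ ranges over a set of positive numbers accumulating at zero, which may be a sequence. We write $f\ll f'$ if $f/f'\to0$ and $f\sim f'$ if $f/f'\to1$. Two functions are \emph{commensurate} if their ratio has a limit in $(0,\infty)$. The norm $\|\cdot\|$ is the maximum norm, and $\chi$ denotes an indicator.

Let a standard Borel space $S$ be partitioned into Borel sets $S_1,\dots,S_M$. When the process arrives at $x\in S_i$, a maximizer and a minimizer simultaneously choose actions $a\in A_i$ and $b\in B_i$ from finite sets. They know the past and the remaining time. A pair $(X,T)\in S\times[0,\infty)$ is then drawn from a kernel $Q^\eps(x,a,b,\cdot)$. The process stays at $x$ for time $T$ and jumps to $X$. If $X\in S_j$, we say that the transition has \emph{type} $k=(i,a,b,j)$ and \emph{ends in} $j$. The case $j=i$ is allowed. We make the following assumptions.
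\\

(a) For each $k=(i,a,b,j)$, the probability $P^\eps(x,a,b,S_j)$ that $X\in S_j$ either vanishes identically on $S_i$, or is positive and satisfies $P^\eps(x,a,b,S_j)\sim P_k^\eps$ uniformly in $x\in S_i$. Let $\K$ be the set of types of the second kind, and let $n=|\K|$. We normalize $P^\eps_k$ so that their sum over $j$ is one.
\\

(b) For $k\in\K$, let $T_k^\eps(x)$ have the law of $T$ conditioned on $X\in S_j$. There are positive functions $\tau_k^\eps$, a constant $C$, and random variables $\xi_k$ without atoms and with $\E\xi_k=1$, such that
\[
\E\,T_k^\eps(x)^2\le C(\tau_k^\eps)^2,\qquad T_k^\eps(x)/\tau_k^\eps\to\xi_k\ \text{ in distribution,}
\]
uniformly in $x\in S_i$. In particular, $\E T_k^\eps(x)\sim\tau_k^\eps$ uniformly in $x$.
\\

(c) (Complete asymptotic regularity.) For all integers $\alpha_k,\beta_k$ with $\sum_k\beta_k=0$, the monomial
\begin{equation}\label{mono}
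\prod_{k\in\K}(P_k^\eps)^{\alpha_k}(\tau_k^\eps)^{\beta_k}
\end{equation}
has a limit in $[0,\infty]$.
\\

The game has \emph{perfect information} if, for each $i$, one of the sets $A_i,B_i$ is a single point. This includes the cases of one controller and of no control. For such games, a weaker condition will suffice.
\\

(c$'$) The limit in (c) exists whenever $\prod_k(\tau^\eps_k)^{\beta_k}$ is a single ratio $\tau^\eps_l/\tau^\eps_{l'}$, possibly with $l=l'$.
\\

Without control, (c$'$) is the regularity condition of \cite{KM}. (There, the numerator and the denominator contain equally many probabilities. This makes no difference, since one can insert probabilities that have positive limits.)

Fix $g\in\R^{\K}$. In the game with horizon $t$, the maximizer receives $g_k$, where $k$ is the type of the transition in progress at time $t$. The value $v^\eps(t,x)$ is the bounded solution of the equation
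\begin{equation}\label{shapley}
v^\eps(t,x)=\val_{a,b}\ \E\big[g_k\chi(T>t)+v^\eps(t-T,X)\chi(T\le t)\big],
\end{equation}
where $(X,T)$ has the law $Q^\eps(x,a,b,\cdot)$ and $k$ is the resulting type (compare \cite{Sh}, \cite{Je}). By (b), for small $\eps$, the right-hand side is a contraction in the norm $\sup_{t,x}e^{-t/\min_k\tau^\eps_k}|v(t,x)|$. Thus \eqref{shapley} has a unique bounded Borel solution, and we take this as the definition of $v^\eps$. Iteration shows that $|v^\eps|\le\|g\|$ and that $v^\eps$ is $1$-Lipschitz in $g$. Without control, if $g$ is the indicator of the type $(j,j')$, then $v^\eps(t,x)$ is the probability that the process is in $S_j$ at time $t$ and visits $S_{j'}$ next.

\begin{theorem}\label{main}
Suppose that (a), (b) and (c) hold, or that the game has perfect information and (a), (b) and (c$\,'$) hold. Then there are time scales $s_1^\eps\ll\dots\ll s_N^\eps$ with the following property. For each $g$, there are continuous functions $V_m:[0,\infty]\to\R^M$, $1\le m\le N$, with $V_m(\infty)=V_{m+1}(0)$, such that for every $i$
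\[
\lim_{\eps\downarrow0}\ \sup_{t\ge0,\ x\in S_i}\Big|v^\eps(t,x)-V_1(0,i)-\sum_{m=1}^N\big(V_m(t/s_m^\eps,i)-V_m(0,i)\big)\Big|=0 .
\]
Each $s_m^\eps$ has the form \eqref{mono} with rational exponents and $\sum_k\beta_k=1$. The number $N$ is bounded in terms of $M$ and the numbers of actions.
\end{theorem}

Put $s_0^\eps=0$ and $s_{N+1}^\eps=\infty$. If $s_m^\eps\ll t(\eps)\ll s_{m+1}^\eps$ with $m\ge1$, then $v^\eps(t(\eps),x)$ converges to the \emph{metastable value} $V_m(\infty,i)$. If $t(\eps)/s_m^\eps\to c$, it converges to $V_m(c,i)$. The proof obtains $V_m$ from the recursion \eqref{scheme} below.

The next result has no small parameter and no regularity assumption. Let $\mathcal G$ be a weakly compact set of laws on $[0,\infty)$ that have no atoms, have mean one, and have uniformly bounded second moments. By a \emph{$\mathcal G$-game} we mean a game with $S_i=\{i\}$ and arbitrary transition probabilities, in which the time of a transition of type $k$ is distributed as $\tau_k\xi_k$. Here $\tau_k>0$ is arbitrary and the law of $\xi_k$ belongs to $\mathcal G$.

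\begin{theorem}\label{uniform}
Fix $M$ and the action sets. There is $N$, depending only on these, such that for each $\mathcal G$ and $\delta>0$ there is $K$ with the following property. For every $\mathcal G$-game there are $s_1,\dots,s_N>0$ such that
\[
|v(t,i)-v(t',i)|\le\delta\|g\|\qquad\text{for all }g\text{ and }i,
\]
whenever $t\le t'\le(1+1/K)t$, and whenever $[t,t']$ meets none of the intervals $[s_m/K,Ks_m]$.
\end{theorem}

Without control, the laws of the normalized transition times need not converge.

\begin{corollary}\label{linear}
Suppose that there is no control and that (a) and (c$\,'$) hold. Suppose that every sequence $\eps\downarrow0$ has a subsequence along which (b) holds, with the same functions $\tau_k^\eps$. Then $v^\eps(t(\eps),x)$ converges, uniformly in $x\in S_i$, whenever $s_m^\eps\ll t(\eps)\ll s_{m+1}^\eps$. It also converges if $t(\eps)/s_m^\eps\to c\in(0,\infty)$ and no $\tau_k^\eps$ is commensurate with $s_m^\eps$.
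\end{corollary}

The assumptions of \cite{KM} imply those of the corollary, by tightness. The first assertion is thus the main theorem of \cite{KM}. The second assertion and Theorem~\ref{main} give the convergence at critical scales, which is stated without proof in Section~4 of \cite{KM}.

\section{Examples of controlled systems with several time scales.}\label{examples}

\subsection{The nonlinear backward equation}

Consider \eqref{ode}, the equation of a continuous-time stochastic game \cite{Ne}. Assume that each rate is either positive or identically zero, and that every ratio of two products of equally many positive rates has a limit in $[0,\infty]$. Then some rate $q_*^\eps$ dominates all the others up to a constant factor. Let $\tau^\eps=c/q_*^\eps$ with a small constant $c$. Define
\[
P^\eps_{(i,a,b,j)}=\tau^\eps q^\eps_{ij}(a,b)\quad(j\ne i),\qquad P^\eps_{(i,a,b,i)}=1-\tau^\eps\sum_{j\ne i}q^\eps_{ij}(a,b).
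\]
Let all the transition times be exponential with mean $\tau^\eps$, and let $g_k=g_j$ if $k$ ends in $j$. For each $i$, add a state $i'$ with a single transition, leading to $i$. Then (a)--(c) hold. By \eqref{shapley}, the functions $u_i(t)=v^\eps(t,i')$ solve \eqref{ode}. Hence Theorem~\ref{main} describes the solution of \eqref{ode} for all $t\ge0$.

The assumption holds, for instance, if the rates are asymptotic to functions of the form $c\,\eps^\alpha|\ln\eps|^\beta e^{-W/\eps}$. It also holds if they are only known to be $e^{-(W+o(1))/\eps}$, provided that the exponents $W$ of the positive rates are linearly independent over $\mathbb Q$.

\subsection{Processes with unknown prefactors}

Consider an uncontrolled process that satisfies (b), but not (a). Assume only that, for $x\in S_i$, the vector $(P^\eps(x,S_j))_j$ is proportional to $(\omega^\eps_j(x)\pi^\eps_{ij})_j$. Here the known functions $\pi^\eps_{ij}$ and $\tau^\eps_{ij}$ satisfy (c$'$), while the factors $\omega_j^\eps(x)\in[1/\kappa,\kappa]$ depend on $x$ and $\eps$ in an unknown way. Metastable distributions need not exist in this case.

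The vector $(P^\eps(x,S_j))_j$ is a convex combination of the finitely many probability vectors obtained by taking $\omega_j\in\{1/\kappa,\kappa\}$. Let a controller choose among these, leaving the law of $(X,T)$ given $X\in S_j$ unchanged. The resulting game satisfies (a), (b) and (c$'$), and the original process corresponds to a randomized strategy in it. Applying Theorem~\ref{main} to $g$ and $-g$ therefore gives upper and lower bounds for the distribution of the process at every time scale. These bounds are the best possible in this class. Indeed, an optimal strategy defines a process of the same kind, once the elapsed time is included in $x$.

\subsection{Differences from the linear theory}

\emph{Dependence on the laws of the transition times.} In state $1$, the maximizer can wait, returning to $1$ after an exponential time with mean $\eps$. He can also go to state $2$, which takes time $\xi$. From $2$, the process moves to an absorbing state, which takes time $\xi'$. The payoff is one if the latter transition is in progress at time $t$, and zero otherwise. By waiting, the maximizer can choose the moment of departure with an error of order $\eps$. Hence, for $t(\eps)\gg1$,
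\[
v^\eps(t(\eps),1)\to\max_{r\ge0}\PP(\xi\le r<\xi+\xi').
\]
This is $1/e$ if $\xi,\xi'$ are exponential with mean one, and $1/2$ if they are uniform on $[0,2]$. Thus the convergence of the laws in (b) cannot be dropped, even with one controller. Note also that the discounted value tends to zero with the discount rate, since state $2$ is visited at most once.

\emph{Fractional time scales.} There are three states, and $0$ is absorbing. From $2$, the process moves to $1$ after an exponential time with mean one. In state $1$, each player has two actions, and the transition times are exponential with mean $\eps$. The pairs $(1,1)$ and $(2,2)$ lead to state $2$, and the pair $(2,1)$ leads to $0$. The pair $(1,2)$ leads to $0$ with probability $\eps$, and back to $1$ otherwise. Let $g_k=0$ if $k$ ends in $0$, and $g_k=1$ otherwise. The equation
\[
(1-\lambda)(1-\eps\lambda)(1+\lambda+\eps-\eps\lambda)=1
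\]
has a root $\lambda\sim\sqrt\eps$. Put $(c_0,c_1,c_2)=(0,1-\lambda,1)$. Substitution shows that $v(t,j)=c_je^{-\lambda t}$ solves \eqref{shapley} if $g_k$ is replaced by $c_j/(1-\lambda\tau_k)=g_k+o(1)$ for $k$ ending in $j$. Therefore $v^\eps(t,2)=e^{-\sqrt\eps\,t}+o(1)$ uniformly in $t$. The critical scale is $\eps^{-1/2}$, although every $P_k^\eps$ and $\tau_k^\eps$ is asymptotic to an integer power of $\eps$.

\section{Reduction to a nonlinear renewal equation.}\label{reduction}

For $y\in\R^n$, let $\tp(y)=\max_ky_k$. We call $\Phi:\R^n\to\R^n$ a \emph{transition operator} if
\begin{equation}\label{top}
\Phi(0)=0,\qquad \tp(\Phi(y)-\Phi(y'))\le\tp(y-y')\quad\text{for all }y,y'.
\end{equation}
Such a map is monotone, is nonexpansive, and preserves the cube $[-1,1]^n$. Given $\tau\in(0,\infty)^n$ and $\sigma>0$, define the \emph{resolvent} $w=R_\sigma y$ as the unique fixed point of a contraction:
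\begin{equation}\label{res}
w_k=\frac{\tau_ky_k+\sigma\Phi_k(w)}{\tau_k+\sigma},\qquad\text{that is,}\qquad\frac{w_k-y_k}{\sigma}=\frac{\Phi_k(w)-w_k}{\tau_k}.
\end{equation}
By looking at a coordinate where $R_\sigma y-R_\sigma y'$ is largest, we see that $R_\sigma$ also satisfies \eqref{top}. The second form of \eqref{res} gives the resolvent identity
\begin{equation}\label{resid}
w=R_\lambda y\quad\Longrightarrow\quad w=R_\sigma\big(w-\tfrac\sigma\lambda(w-y)\big).
\end{equation}

\begin{definition}
A family $(\Phi^\eps,\tau^\eps)$ is \emph{regular}, with scales $s_1^\eps\ll\dots\ll s_N^\eps$, if the following hold.

(R1) The operators $\Phi^\eps$ converge pointwise to some $\Phi^0$. Each $\tau_k^\eps$ is commensurate with one of the scales.

(R2) The limit $R_{m,h}y=\lim_{\eps\downarrow0}R^\eps_{hs_m^\eps}y$ exists for all $1\le m\le N$, $h>0$ and $y\in\R^n$.

(R3) For all $0\le m\le N$ and $y\in\R^n$, there is $\Pi_my$ such that $R^\eps_{\sigma(\eps)}y\to\Pi_my$ whenever $s_m^\eps\ll\sigma(\eps)\ll s_{m+1}^\eps$.
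\end{definition}

Since the maps are nonexpansive, these limits are locally uniform in $y$. We will use the following \emph{diagonal principle}. Suppose that $\limsup f^\eps(\sigma(\eps))\le0$ whenever $s_m^\eps\ll\sigma(\eps)\ll s_{m+1}^\eps$. Then, for each $\delta>0$, there is $K$ such that $f^\eps\le\delta$ on $[Ks_m^\eps,s_{m+1}^\eps/K]$ for small $\eps$. Otherwise, a diagonal choice would give a function $\sigma(\eps)$ violating the hypothesis.

Fix $g\in[-1,1]^n$ and random variables $\xi_k$ as in (b). Let $\mathcal F_k^\eps$ be sets of laws on $[0,\infty)$ that satisfy (b). This means that $\E T^2\le C(\tau_k^\eps)^2$ and $T/\tau_k^\eps\to\xi_k$ in distribution, uniformly over $T$ with law in $\mathcal F_k^\eps$. For a function $u:[0,\infty)\to[-1,1]^n$, put
\[
\varphi_k^u(t)=\Phi^\eps_k(u(t))\ \text{ for }t\ge0,\qquad\varphi_k^u(t)=g_k\ \text{ for }t<0.
\]
Consider pairs of random variables $(T,Z)$ such that $|Z|\le1$ and the law of $T$ is in $\mathcal F_k^\eps$. We call $u$ a \emph{subsolution} if, for all $k$ and $t\ge0$,
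\[
u_k(t)\le\sup\{\E Z:\ Z\le\varphi_k^u(t-T)\}.
\]
We call it a \emph{supersolution} if $u_k(t)\ge\inf\{\E Z:Z\ge\varphi_k^u(t-T)\}$. No measurability of $u$ is required. The choice of the sets $\mathcal F_k^\eps$ is regarded as a part of a family of subsolutions or supersolutions. The nonlinear renewal equation
\begin{equation}\label{ref}
u_k(t)=\E\,\varphi_k^u(t-\tau_k^\eps\xi_k)
\end{equation}
has a unique Borel solution with values in $[-1,1]^n$, by the same contraction argument as for \eqref{shapley}. We call it the \emph{reference solution}. It is both a subsolution and a supersolution.

\begin{theorem}\label{abstract}
Let $(\Phi^\eps,\tau^\eps)$ be regular. There are continuous functions $U_m:[0,\infty]\to[-1,1]^n$, with $U_1(0)=g$ and $U_m(\infty)=U_{m+1}(0)$, for which
\[
\widehat U^\eps(t)=g+\sum_{m=1}^N\big(U_m(t/s_m^\eps)-U_m(0)\big)
\]
has the following property. Every family of subsolutions satisfies
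\[
\limsup_{\eps\downarrow0}\ \sup_{t\ge0}\ \tp\big(u^\eps(t)-\widehat U^\eps(t)\big)\le0,
\]
and every family of supersolutions satisfies the same bound with $\widehat U^\eps-u^\eps$.

The function $U_m$ is determined by $U_m(0)$, the maps $R_{m,h}$ and $\Phi^0$, the limits of $\tau_k^\eps/s_m^\eps$, and the laws of those $\xi_k$ for which $\tau_k^\eps$ is commensurate with $s_m^\eps$.
\end{theorem}

Replacing $\Phi^\eps(y)$ by $-\Phi^\eps(-y)$ and $g$ by $-g$ exchanges subsolutions and supersolutions. We will therefore prove the estimates for subsolutions only.

Let us connect this with the game, assuming that $\|g\|\le1$. For $p\in(0,\infty)^{\K}$, put
\[
\Psi_i^p(y)=\val_{a,b}\ \frac{\sum_jp_{(i,a,b,j)}\,y_{(i,a,b,j)}}{\sum_jp_{(i,a,b,j)}},\qquad\Phi_k^p=\Psi_j^p\ \text{ if $k$ ends in $j$},
\]
where the sums run over types in $\K$. Let $\Phi^\eps=\Phi^{P^\eps}$. By (a), there is $\eta(\eps)\to0$ such that $|\ln(P^\eps(x,a,b,S_j)/P_k^\eps)|\le\eta(\eps)$. Let $\Psi_i^{\eps,+}(y)$ and $\Psi_i^{\eps,-}(y)$ be the maximum and the minimum of $\Psi_i^p(y)$ over all $p$ with $\max_k|\ln(p_k/P_k^\eps)|\le\eta(\eps)$. Define $\Phi^{\eps,\pm}$ accordingly. All the maps $\Phi^p$ and $\Phi^{\eps,\pm}$ are transition operators.

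For $k=(i,a,b,j)\in\K$ and $x\in S_i$, let $Z$ be the expression in the square brackets in \eqref{shapley}, with $(X,T)$ conditioned on $X\in S_j$. Let $\overline u_k^\eps(t)$ and $\underline u_k^\eps(t)$ be the supremum and the infimum of $\E Z$ over $x\in S_i$. By \eqref{shapley},
\begin{equation}\label{sandwich}
\Psi_i^{\eps,-}(\underline u^\eps(t))\le v^\eps(t,x)\le\Psi_i^{\eps,+}(\overline u^\eps(t)),\qquad x\in S_i.
\end{equation}
Apply this to $v^\eps(t-T,X)$ in the definition of $Z$. We find that $\overline u^\eps$ is a subsolution for $\Phi^{\eps,+}$ and $\underline u^\eps$ is a supersolution for $\Phi^{\eps,-}$, where $\mathcal F_k^\eps$ consists of the laws of $T_k^\eps(x)$, $x\in S_i$.

\section{Asymptotic results for the resolvent.}\label{resolvent}

Let $R_\sigma(p,\tau)$ be the resolvent of $\Phi^p$. The first lemma is a version of Solan's continuity theorem \cite{So}.

\begin{lemma}\label{cont}
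If all the ratios $p'_k/p_k$ and $\tau'_k/\tau_k$ lie in $[e^{-\eta},e^\eta]$, then for all $\sigma$ and $y$
\[
\|R_\sigma(p,\tau)y-R_\sigma(p',\tau')y\|\le(e^{6n\eta}-1)\|y\|.
\]
\end{lemma}

\proof Let $w$ and $w'$ be the two vectors. For each $i$, choose an optimal mixed action of the maximizer in the matrix game defining $\Psi_i^p(w)$. Choose an optimal mixed action of the minimizer in the game defining $\Psi_i^{p'}(w')$. Fixing all these actions turns $\Phi^p$ and $\Phi^{p'}$ into stochastic matrices $L$ and $L'$, with $\Phi^p(w)\le Lw$ and $\Phi^{p'}(w')\ge L'w'$. Let $R^L$ and $R^{L'}$ be the resolvents of $(L,\tau)$ and $(L',\tau')$. By monotonicity, $w\le R^Ly$ and $w'\ge R^{L'}y$.

Give the arc $k\to l$, $l\ne k$, the weight $\sigma L_{kl}/\tau_k$. Consider spanning forests with arcs directed towards the roots, weighted by the product of the weights of their arcs. The matrix-forest theorem \cite{CA} states that $R^L_{kl}$ is the total weight of the forests in which $k$ belongs to the tree rooted at $l$, divided by the total weight of all forests. Passing to $(L',\tau')$ multiplies the weight of an arc by a factor in $[e^{-3\eta},e^{3\eta}]$. It therefore multiplies each entry of $R^L$ by a factor in $[e^{-6n\eta},e^{6n\eta}]$. This bounds $w-w'$ from above. The lower bound is symmetric. \qed

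\begin{proposition}\label{regular}
Under the assumptions of Theorem~\ref{main} on $P^\eps$ and $\tau^\eps$, the families $(\Phi^\eps,\tau^\eps)$ and $(\Phi^{\eps,\pm},\tau^\eps)$ are regular. They have the same scales and the same limits in (R1)--(R3). The scales are as described in Theorem~\ref{main}.
\end{proposition}

\proof Each $P_k^\eps$ converges, so the three families of operators have a common limit $\Phi^0$. Let $w$ be the value at $y$ of the resolvent of $\Phi^{\eps,\pm}$. For different $i$, the extrema defining $\Psi_i^{\eps,\pm}(w)$ involve disjoint sets of coordinates of $p$. Hence $w=R_\sigma(p,\tau^\eps)y$ for a single admissible $p$. By Lemma~\ref{cont}, it is enough to treat $\Phi^\eps$. In (R3), it is enough to prove convergence for each $\sigma(\eps)$. The limit is then independent of $\sigma(\eps)$, since two such functions can be interlaced.

\subsubsection*{Case 1: assumption (c) holds.}

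Change the unit of time so that one of the $\tau_k^\eps$ equals one. Let $x^\eps=(P^\eps,\tau^\eps)\in(0,\infty)^{2n}$. Every monomial $(x^\eps)^\alpha$, $\alpha\in\mathbb Q^{2n}$, now has a limit in $[0,\infty]$. The exponents $\alpha$ for which the limit is positive and finite form a subspace $\Lambda\subseteq\mathbb Q^{2n}$. The function $\ell(\alpha)=\lim\ln(x^\eps)^\alpha$ is linear on $\Lambda$. Let $\pi$ be a linear projection of $\mathbb Q^{2n}$ with kernel $\Lambda$. Define $\tilde x^\eps$ by
\[
(\tilde x^\eps)^\alpha=e^{\ell(\alpha-\pi\alpha)}(x^\eps)^{\pi\alpha},\qquad\alpha\in\mathbb Q^{2n}.
\]
The coordinates of $\tilde x^\eps$ are asymptotically equivalent to those of $x^\eps$. By Lemma~\ref{cont}, we may use $\tilde x^\eps$ in place of $x^\eps$, both in the resolvent and in the scales. What we gain is that each monomial in $\tilde x^\eps$ is either \emph{exactly} constant or tends to $0$ or $\infty$.

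For each $k$, the set $\{(x,\sigma,y,c):(R_\sigma(x)y)_k>c\}$ is semi-algebraic by the Tarski--Seidenberg theorem \cite{BCR}. Indeed, the value of a matrix game and the equation \eqref{res} are given by first-order formulas. Thus membership in these sets is determined by the signs of finitely many polynomials. Regard them as polynomials in $(x,\sigma)$ with coefficients depending on $(y,c)$. They involve a finite set of monomials $x^\alpha\sigma^d$, which depends only on $\K$ and the action sets.

List the functions $\tilde\tau_k^\eps$, and the functions $(\tilde x^\eps)^{(\alpha'-\alpha)/(d-d')}$ for all pairs of these monomials with $d\ne d'$. Keep one function from each class of commensurate ones, and order them to obtain $s_1^\eps\ll\dots\ll s_N^\eps$. In the original unit of time, they have the required form.

Let $\sigma=hs_m^\eps$, or let $s_m^\eps\ll\sigma\ll s_{m+1}^\eps$. In both cases, the ratio of any two of the terms $(\tilde x^\eps)^\alpha\sigma^d$ is either constant or tends to $0$ or $\infty$. Fix $y$ and $c$, and collect proportional terms in each polynomial. Either nothing is left, or one term dominates. So the sign of each polynomial is eventually constant. Hence the inequality $(R_\sigma(\tilde x^\eps)y)_k>c$ is either eventually true or eventually false. Since $c$ is arbitrary and the resolvent is bounded, it converges.

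\subsubsection*{Case 2: the game has perfect information and (c$'$) holds.}

The matrix games now have optimal pure actions. As in the proof of Lemma~\ref{cont}, each coordinate of $R_\sigma y$ is a max-min of the coordinates of $R^Ly$ over the finitely many pure stationary choices of the players. So it is enough to consider one matrix $L$, each of whose entries is zero or one of the $P_l^\eps$. The vector $w=R^Ly$ solves
\begin{equation}\label{elim}
z_kw_k=\sum_{l\ne k}a_{kl}w_l+\sum_lc_{kl}y_l,\qquad z_k=\sum_{l\ne k}a_{kl}+\sum_lc_{kl},
\end{equation}
where $a_{kl}=L_{kl}$, $c_{kk}=\tau_k^\eps/\sigma$, and $c_{kl}=0$ for $l\ne k$.

Say that a system \eqref{elim} is \emph{good} if, up to positive constant factors and asymptotic equivalence, each nonzero $a_{kl}$ is a monomial in $P^\eps$, and each nonzero $c_{kl}$ is $\tau_l^\eps/\sigma$ times such a monomial. (Monomials here have integer exponents.) If $\sum_lc_{kl}\ll\sum_{l\ne k}a_{kl}$ for some $k$, eliminate $w_k$. The remaining equations have the form \eqref{elim}, with coefficients
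\[
a_{jl}+a_{jk}a_{kl}/z_k,\qquad c_{jl}+a_{jk}c_{kl}/z_k .
\]
By (c$'$), a sum of monomials is equivalent to a constant times one of them. Since $z_k\sim\sum_{l\neq k}a_{kl}$, the new system is good. There are fewer than $n$ eliminations, so the exponents that occur are bounded by a constant $d(n)$.

As scales, take representatives of the classes of the functions $\tau_l^\eps\prod_k(P_k^\eps)^{\alpha_k}$ with integers $|\alpha_k|\le2d(n)$. They are mutually comparable by (c$'$). For $\sigma$ as in (R2) or (R3), the ratios of the nonzero coefficients of each good system that occurs have limits in $[0,\infty]$. Hence $a_{kl}/z_k$ and $c_{kl}/z_k$ converge. When no further elimination is possible, $\lim\sum_lc_{kl}/z_k>0$ for each remaining $k$. The limiting system is then a contraction, so the remaining $w_k$ converge. The eliminated ones converge by back substitution. \qed

\section{Convergence at a critical time scale.}\label{critical}

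We prove Theorem~\ref{abstract} by induction on $m$, $0\le m\le N$, with the following hypothesis.
\\

(H$_m$) There is $y^m\in[-1,1]^n$ such that $\Pi_my^m=y^m$ and $y_k^m=g_k$ whenever $\tau_k^\eps\gg s_m^\eps$. For $s_m^\eps\ll t(\eps)\ll s_{m+1}^\eps$, every family of subsolutions satisfies $\limsup\tp(u^\eps(t(\eps))-y^m)\le0$, and every family of supersolutions satisfies $\limsup\tp(y^m-u^\eps(t(\eps)))\le0$.
\\

The statement (H$_0$) holds with $y^0=g$. Indeed, if $0\le t(\eps)\ll s_1^\eps$, then $t(\eps)\ll\tau_k^\eps$ for all $k$. Hence $u_k^\eps(t(\eps))\le g_k+2\sup\PP(T\le t(\eps))\to g_k$. Also, $\Pi_0$ is the identity by \eqref{res}.

In this section and the next, we assume (H$_{m-1}$) and write $y=y^{m-1}$. We change the unit of time so that $s_m^\eps=1$, and write $R_h^0=R_{m,h}$. Divide the indices into the sets
\[
I_0=\{k:\tau_k^\eps\to0\},\quad I_1=\{k:\tau_k^\eps\to\theta_k\in(0,\infty)\},\quad I_\infty=\{k:\tau_k^\eps\to\infty\}.
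\]
Note that $y_k=g_k$ for $k\notin I_0$. For $k\in I_1$, put $T_k=\theta_k\xi_k$ and $T_k^h=h\lceil T_k/h\rceil$, so that $T_k^h\ge h$ almost surely. Let
\[
\omega(d)=\max_{k\in I_1}\ \sup_t\ \PP(t\le T_k\le t+d),
\]
with $\omega=0$ if $I_1$ is empty. Since there are no atoms, $\omega(d)\to0$ as $d\downarrow0$.

For $\eps\ge0$ and $h>0$, we define $z=z^{\eps,h}$ on the grid $r=0,h,2h,\dots$ by $z(-h)=y$ and
\begin{equation}\label{scheme}
z(r)=R_h^\eps\,\hat z(r),\qquad
\hat z_k(r)=\begin{cases}z_k(r-h),&k\in I_0,\\ \E\,\psi_k(r-T_k^h),&k\in I_1,\\ y_k,&k\in I_\infty.\end{cases}
\end{equation}
Here $\psi_k(r)=\Phi_k^\eps(z(r))$ for $r\ge0$ and $\psi_k(r)=y_k$ for $r<0$. All these vectors lie in $[-1,1]^n$. By induction on $r$, we have $z^{\eps,h}(r)\to z^{0,h}(r)$ as $\eps\downarrow0$. By \eqref{res},
\begin{equation}\label{zhat}
|z_k(r)-\hat z_k(r)|\le2h/\tau_k^\eps.
\end{equation}
For $\eps>0$ and $k\in I_0$, let $q=\tau_k^\eps/(\tau_k^\eps+h)$. Then $z_k(r)=qz_k(r-h)+(1-q)\psi_k(r)$. Let $\PP(T'=jh)=(1-q)q^j$, $j\ge0$. Iterating, we get
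\begin{equation}\label{geom}
z_k(r)=\E\,\psi_k(r-T'),\qquad\E T'=\tau_k^\eps,\qquad\E(T')^2=\tau_k^\eps(2\tau_k^\eps+h).
\end{equation}
Thus the scheme is itself a renewal equation, with the correct means for the fast indices.

\begin{lemma}\label{small}
$\displaystyle\lim_{\rho\downarrow0}\limsup_{h\downarrow0}\max_{r\le\rho}\|z^{0,h}(r)-y\|=0$.
\end{lemma}

\proof Let $\delta>0$. Since $\Pi_{m-1}y=y$, the diagonal principle gives $\lambda>0$ such that $x=R_\lambda^0y$ satisfies $\|x-y\|\le\delta$. Put $p=(x-y)/\lambda$, so that $x=R_h^0(x-hp)$ by \eqref{resid}. For $k\notin I_0$ and $r\le\rho$, we have $|\hat z_k(r)-y_k|\le2\omega(\rho)$. Therefore,
\[
\|z(r)-x\|\le\max\big(\|z(r-h)-x\|,\ \delta+2\omega(\rho)\big)+h\|p\|.
\]
It follows that $\|z(r)-y\|\le2\delta+2\omega(\rho)+(\rho+h)\|p\|$ for $r\le\rho$. \qed
\\

The next lemma is the main estimate. We compare a subsolution with the scheme at two different times, and penalize the difference of the times.

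\begin{lemma}\label{compare}
Let $L>1$, $0<\delta<1$, and a family of subsolutions be given. For each sufficiently small $\rho>0$, there is $h_0>0$ such that, for $h<h_0$,
\[
\limsup_{\eps\downarrow0}\ \sup_{t,r}\Big[\tp\big(u^\eps(t)-z^{0,h}(r)\big)-\frac{2(t-r)^2}{\rho^2}\Big]\le3\delta.
\]
The supremum is over $t\in[\rho,L]$ and grid points $r\in[0,L+1]$.
\end{lemma}

\proof Let $\eta=\delta/L$ and $\gamma=\min_{k\in I_1}\E\min(2\delta,\eta T_k)>0$, with $\gamma=1$ if $I_1$ is empty. Take $\rho$ so small that $8\omega(4\rho)\le\gamma$ and that, for small $h$ and then small $\eps$,
\begin{equation}\label{bdry}
\tp(u^\eps(t)-y)\le\delta\ \text{ for }t\in[\rho,2\rho],\qquad\|z^{\eps,h}(r)-y\|\le\delta\ \text{ for }r\le3\rho.
\end{equation}
This is possible by (H$_{m-1}$), the diagonal principle, and Lemma~\ref{small}. Now take $h\le\rho/2$ small, and then $\eps$ small. Below, $o(1)$ refers to $\eps\downarrow0$ and is uniform in $t$, $r$ and the law of $T$. Write $u=u^\eps$, $z=z^{\eps,h}$, $\tau_k=\tau^\eps_k$, and
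\[
\Theta(t,r)=2\delta+\eta t+2(t-r)^2/\rho^2,\qquad\mu=\sup_{k,t,r}\big[u_k(t)-z_k(r)-\Theta(t,r)\big],
\]
where $(t,r)$ ranges over the domain in the statement. It suffices to prove that $\mu\le0$. Suppose that $\mu>0$. We will show that each term in the supremum is at most $\max(0,\mu-c)$, where $c>0$ does not depend on $k,t,r$. This is a contradiction.

A term is nonpositive if $|t-r|\ge\rho$, since $u_k-z_k\le2$. It is nonpositive if $|t-r|<\rho$ and $t\le2\rho$, by \eqref{bdry}. It is also nonpositive if $k\in I_\infty$, since then $u_k(t)\le y_k+o(1)$ and $z_k(r)=y_k+o(1)$. So assume that $t>2\rho$, $|t-r|<\rho$, and $k\in I_0\cup I_1$. Take any pair $(T,Z)$ from the definition of a subsolution at $(k,t)$. By \eqref{top} and the definition of $\mu$, for all $(t',r')$ in the domain,
\begin{equation}\label{inside}
\varphi_k^u(t')-\psi_k(r')\le\mu+\Theta(t',r').
\end{equation}

Let $k\in I_0$, and let $T'$ be as in \eqref{geom}, independent of $(T,Z)$. We claim that
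\[
Z-\psi_k(r-T')\le\mu+2\delta+\eta(t-T\wedge\rho)+\frac{2(t-r-T+T')^2}{\rho^2}+\frac{2(T^2+(T')^2)}{\rho^2}.
\]
If $T,T'\le\rho$, then $(t-T,r-T')$ is in the domain, and this follows from \eqref{inside}. Otherwise, the last term exceeds $2$ and the others are nonnegative. Taking expectations, we obtain
\[
\E Z-z_k(r)\le\mu+\Theta(t,r)-\eta\,\E(T\wedge\rho)+\frac{4|\E T-\tau_k|}{\rho}+\frac{4(\E T^2+\E(T')^2)}{\rho^2}.
\]
Here $\E T=\tau_k(1+o(1))$ and $\E T^2=\tau_k\,o(1)$, so $\E(T\wedge\rho)=\tau_k(1+o(1))$. Also, $\E(T')^2=\tau_k(h+o(1))$. The right-hand side is thus at most
\[
\mu+\Theta(t,r)-\tau_k\big(\eta-4h/\rho^2-o(1)\big)\le\mu+\Theta(t,r)-\eta\tau_k/2.
\]

Let $k\in I_1$. By weak convergence, we can extend the probability space and couple $T$ with $T_k$ so that $\PP(|T-T_k^h|>2h)=o(1)$. Let $B$ be the event that $|T-T_k^h|>2h$ or $|T-t|\le2\rho$. The limit law has no atoms, so the distribution functions converge uniformly and $\PP(B)\le\omega(4\rho)+o(1)$. Outside $B$, there are two possibilities. If $T<t-2\rho$, then $(t-T,r-T_k^h)$ is in the domain, and
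\[
\Theta(t-T,r-T_k^h)\le\Theta(t,r)-\eta T+12h/\rho.
\]
If $T>t+2\rho$, then $T_k^h>r$, and $Z-\psi_k(r-T_k^h)\le g_k-y_k=0$. Since $\mu+\Theta(t,r)\ge2\delta$, in all cases
\[
Z-\psi_k(r-T_k^h)\le\mu+\Theta(t,r)-\min(2\delta,\eta T)+12h/\rho+2\chi(B).
\]
Take expectations and use \eqref{zhat}. This gives
\[
\E Z-z_k(r)\le\mu+\Theta(t,r)-\gamma+2\omega(4\rho)+12h/\rho+2h/\tau_k+o(1)\le\mu+\Theta(t,r)-\gamma/2.
\]
Taking the supremum over $(T,Z)$ in both cases completes the proof. \qed

\begin{proposition}\label{limit}
As $h\downarrow0$, the functions $z^{0,h}(h\lfloor t/h\rfloor)$ converge locally uniformly to a continuous function $U:[0,\infty)\to[-1,1]^n$ with $U(0)=y$. It has the following properties.

(i) Every family of subsolutions satisfies $\limsup_{\eps\downarrow0}\sup_{t\in J}\tp(u^\eps(t)-U(t))\le0$ for each compact $J\subset(0,\infty)$. The symmetric bound holds for supersolutions.

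(ii) For $k\in I_\infty$, we have $U_k\equiv g_k$. For $k\in I_1$, we have $U_k(t)=\E\,\varphi_k(t-T_k)$, where $\varphi_k(t)=\Phi_k^0(U(t))$ for $t\ge0$ and $\varphi_k(t)=g_k$ for $t<0$.

(iii) For $d\ge0$ and $0\le t_0\le t$,
\[
\|U(t+d)-U(t)\|\le\max\Big(\|U(t_0+d)-U(t_0)\|,\ \max_{k\in I_1}\max_{t_0\le r\le t}|U_k(r+d)-U_k(r)|\Big).
\]
\end{proposition}

\proof Apply Lemma~\ref{compare} and its counterpart for supersolutions to the reference solution. For small $\rho$, and then small $h$ and $h'$, the triangle inequality gives
\[
\|z^{0,h}(r)-z^{0,h'}(r')\|\le6\delta+2\big((t-r)^2+(t-r')^2\big)/\rho^2
\]
for all $t\in[\rho,L]$ and grid points $r,r'\in[0,L+1]$. Together with Lemma~\ref{small}, this shows that the functions are uniformly Cauchy on $[0,L]$, and that the limit is continuous with $U(0)=y$. Property (i) follows from Lemma~\ref{compare}, since $\rho$ and $\delta$ can be taken arbitrarily small.

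By \eqref{scheme} and \eqref{zhat}, the functions $\hat z^{0,h}$ have the same limit $U$. Property (ii) follows by bounded convergence, since $T_k$ has no atoms. Finally, $R_h^0$ is nonexpansive. So, for grid points $r$ and $d$,
\[
\|z(r+d)-z(r)\|\le\max\Big(\|z(r+d-h)-z(r-h)\|,\ \max_{k\in I_1}|\hat z_k(r+d)-\hat z_k(r)|\Big).
\]
Iterating and letting $h\downarrow0$ gives (iii). \qed

\section{An ergodic theorem for the limiting evolution.}\label{ergodic}

We now show that $U(t)$ converges as $t\to\infty$, and that its limit persists until the next critical scale. Both Lemma~\ref{uc} and Lemma~\ref{plateau} use the following observation. If $H\ge0$ is nonincreasing on $[t_*,\infty)$ and $F(t)=\int_{t_*}^{t\vee t_*}H$, then
\begin{equation}\label{barrier}
F(t)-F(t-T)\ge H(t)\,(T\wedge\ell)\qquad\text{for }t\ge t_*+\ell,\ T\ge0.
\end{equation}

\begin{lemma}\label{uc}
The function $U$ is uniformly continuous on $[0,\infty)$.
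\end{lemma}

\proof Fix $d>0$, and let $f(t)=\|U(t+d)-U(t)\|$. If $I_1$ is empty, then $f\le f(0)$ by (iii), and we are done. Otherwise, let $C'=\max_{k\in I_1}\E T_k^2$. Put $H(t)=\min(\omega(d),C'/t^2)$ for $t>0$, and $H(t)=\omega(d)$ for $t\le0$. By (ii), for $k\in I_1$,
\[
|U_k(r+d)-U_k(r)|\le\E\big[f(r-T_k)\chi(T_k\le r)\big]+2H(r).
\]
Let $F(t)=c\int_{-1}^{t\vee(-1)}H$, where $c=3/\min_{k\in I_1}\E(T_k\wedge1)$. By \eqref{barrier}, we have $\E F(r-T_k)\le F(r)-3H(r)$ for $r\ge0$.

We claim that $f<f(0)+F$ on $[0,\infty)$. This is true at zero. Suppose that equality first occurs at $t$. For $r\le t$ and $k\in I_1$, we get
\[
|U_k(r+d)-U_k(r)|\le f(0)+F(r)-H(r)\le f(0)+F(t)-H(t).
\]
Then (iii) gives $f(t)<f(0)+F(t)$, a contradiction. Hence
\[
\sup f\le\|U(d)-U(0)\|+c\big(\omega(d)+2\sqrt{C'\omega(d)}\big),
\]
which tends to zero with $d$. \qed

\begin{theorem}\label{erg}
We have $U(t+d)-U(t)\to0$ as $t\to\infty$, locally uniformly in $d$.
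\end{theorem}

\proof Let $D(d)=\limsup_{t\to\infty}\|U(t+d)-U(t)\|$ for $d\ge0$. This function is bounded, $D(0)=0$, and it is continuous by Lemma~\ref{uc}. By the same lemma, it is enough to prove that $D\equiv0$. Suppose that this fails. For small $c>0$, the function $D(d)-c\sqrt d$ then attains its maximum at some $d>0$. Since the square root is strictly concave,
\begin{equation}\label{concave}
D(d+e)+D(d-e)<2D(d)\qquad\text{for }0<|e|\le d.
\end{equation}
We will contradict this in each of two cases.

\subsubsection*{Case 1: $\limsup_{t\to\infty}|U_k(t+d)-U_k(t)|=D(d)$ for some $k\in I_1$.}

Take an interval $J$ of length less than $d$ with $\PP(T_k\in J)>0$. Let $\widetilde T=T_k$ if $T_k\notin J$. If $T_k\in J$, let $\widetilde T$ be an independent sample from the law of $T_k$ conditioned on $J$. Then $\widetilde T$ has the same law as $T_k$. The difference $e=T_k-\widetilde T$ is symmetric and satisfies $|e|<d$. It is nonzero with positive probability, since there are no atoms. By (ii),
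\[
U_k(t+d)-U_k(t)=\E\big[\varphi_k(t-T_k+d+e)-\varphi_k(t-T_k)\big].
\]
Since $\Phi^0$ is nonexpansive, Fatou's lemma and the symmetry of $e$ give
\[
D(d)\le\E D(d+e)=\tfrac12\,\E\big[D(d+e)+D(d-e)\big].
\]
This contradicts \eqref{concave}.

\subsubsection*{Case 2: $\limsup_{t\to\infty}|U_k(t+d)-U_k(t)|<D(d)$ for all $k\in I_1$.}

Take the upper limit as $t\to\infty$ in (iii). We find that $\|U(t_0+d)-U(t_0)\|\ge D(d)$ for all large $t_0$. Consider the $2n+1$ times $t_0+jd/(2n)$, $0\le j\le2n$. At two of them, $t_1<t_2$, the norm is attained in the same coordinate $k$ and with the same sign. Put $e=t_2-t_1$. Then
\begin{align*}
2D(d)&\le|U_k(t_1+d)-U_k(t_1)+U_k(t_2+d)-U_k(t_2)|\\
&\le\|U(t_1+d+e)-U(t_1)\|+\|U(t_2+d-e)-U(t_2)\|.
\end{align*}
There are finitely many possible values of $e\in(0,d]$. Letting $t_0\to\infty$ along a sequence on which $e$ is constant, we again contradict \eqref{concave}. \qed
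\\

Let $w$ be a limit point of $U(t)$ as $t\to\infty$. By Theorem~\ref{erg}, for every $\delta>0$, there are arbitrarily long and arbitrarily remote intervals on which $\|U-w\|<\delta$. Consequently, (ii) implies that
\begin{equation}\label{wprop}
w_k=\Phi_k^0(w)\ \text{ for }k\in I_1,\qquad w_k=g_k\ \text{ for }k\in I_\infty.
\end{equation}

\begin{lemma}\label{fixed}
We have $\Pi_mw=w$.
\end{lemma}

\proof Let $x=R_1^0w$, $p=x-w$, and $\Delta=\tp(p)$. Suppose that $\Delta>0$. By \eqref{res}, $p_k=0$ for $k\in I_\infty$. For $k\in I_1$, \eqref{res} and \eqref{wprop} give
\[
(\theta_k+1)p_k=\Phi_k^0(x)-\Phi_k^0(w)\le\Delta.
\]
So there is $\kappa\in(0,1)$ such that $p_k\le\kappa\Delta$ for all $k\notin I_0$. Choose $\delta>0$ with $2\delta<(1-\kappa)\Delta$ and $4\delta<\kappa\Delta$. There are an interval of length one and $h<1/4$ such that $z=z^{0,h}$ and $\hat z$ are within $\delta$ of $w$ at all the grid points of the interval. At those points, $f(r)=\tp(x-z(r))$ lies in $[\Delta-\delta,\Delta+\delta]$.

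Since $x=R_h^0(x-hp)$ by \eqref{resid}, we have
\[
f(r)\le\max_k\big(x_k-hp_k-\hat z_k(r)\big).
\]
If $p_k\le\kappa\Delta$, the $k$th term equals $(1-h)p_k+w_k-\hat z_k(r)\le\kappa\Delta+\delta<\Delta-\delta$. Hence the maximum is attained at some $k$ with $p_k>\kappa\Delta$. Such a $k$ belongs to $I_0$, so $f(r)\le f(r-h)-h\kappa\Delta$. Over the interval, $f$ thus decreases by at least $\kappa\Delta/2>2\delta$, which is impossible. Therefore $\tp(p)\le0$. By symmetry, $p=0$.

We have shown that $w^\eps=R_1^\eps w\to w$. By \eqref{resid}, $\|R_\sigma^\eps w-w^\eps\|\le(\sigma-1)\|w^\eps-w\|$ for $\sigma\ge1$. Taking $\sigma=\sigma(\eps)\to\infty$ slowly enough gives $\Pi_mw=w$. \qed

\begin{lemma}\label{plateau}
The statement (H$_m$) holds with $y^m=w$, and $U(t)\to w$ as $t\to\infty$.
\end{lemma}

\proof Let $1\ll t(\eps)\ll s_{m+1}^\eps$, and choose $\sigma=\sigma(\eps)$ with $t(\eps)\ll\sigma\ll s_{m+1}^\eps$. By Lemma~\ref{fixed}, $x=R_\sigma^\eps w\to w$. Write $\tau_k=\tau_k^\eps$. For small $\eps$, \eqref{res} gives
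\begin{equation}\label{almost}
\Phi_k^\eps(x)=x_k+\tau_k(x_k-w_k)/\sigma\le x_k+\tau_k/(4\sigma).
\end{equation}
Let $\tau_*$ be a constant that bounds $\tau_k$ for $k\notin I_\infty$ and small $\eps$. Fix $\delta>0$ and $\ell\ge4C\tau_*$. Choose $t_0>\ell$ such that $\|U-w\|<\delta$ on $[t_0-\ell,t_0]$. Define
\[
H(t)=\frac1\sigma+\frac{4C\tau_*}{(\ell+(t-t_0)^+)^2},\qquad F(t)=2\delta+\int_{t_0-\ell}^{t\vee(t_0-\ell)}H.
\]
For a family of subsolutions $u=u^\eps$, let
\[
\mu=\sup\big\{u_k(t)-x_k-F(t):\ 1\le k\le n,\ t_0-\ell\le t\le t(\eps)\big\}.
\]
We claim that $\mu\le0$ for small $\eps$. Suppose that $\mu>0$. The terms with $t\le t_0$ are nonpositive by (i). If $k\in I_\infty$, then $\tau_k\gg t(\eps)$ by (R1), so $u_k(t)\le g_k+o(1)=x_k+o(1)$. These terms are nonpositive as well.

Let $t>t_0$ and $k\notin I_\infty$, and take $(T,Z)$ as in the definition of a subsolution. By \eqref{top},
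\[
Z\le\Phi_k^\eps(x)+\mu+F(t-T)+2\chi(T>\ell+t-t_0).
\]
We have $\E(T\wedge\ell)\ge\E T-\E T^2/\ell\ge\tau_k/2$ for small $\eps$. By \eqref{barrier}, \eqref{almost} and Chebyshev's inequality,
\[
\E Z\le x_k+\frac{\tau_k}{4\sigma}+\mu+F(t)-\frac{\tau_kH(t)}2+\frac{2C\tau_*\tau_k}{(\ell+t-t_0)^2}=x_k+\mu+F(t)-\frac{\tau_k}{4\sigma}.
\]
Thus $\mu\le\max(0,\mu-\min_k\tau_k/(4\sigma))$, a contradiction.

Since $F(t(\eps))\le2\delta+t(\eps)/\sigma+8C\tau_*/\ell$, we conclude that
\[
\limsup_{\eps\downarrow0}\ \sup_{t_0\le t\le t(\eps)}\tp(u^\eps(t)-w)\le2\delta+8C\tau_*/\ell.
\]
The right-hand side is arbitrarily small. Together with \eqref{wprop} and Lemma~\ref{fixed}, this proves (H$_m$). Applied from both sides to the reference solution, the same bound and (i) give $\|U(t)-w\|\le2\delta+8C\tau_*/\ell$ for all $t\ge t_0$. \qed

\section{Proofs of the main results.}\label{final}

\noindent{\it Proof of Theorem~\ref{abstract}.} Sections~\ref{critical} and~\ref{ergodic} establish (H$_m$) for all $m$. They also produce continuous functions $U_m$ on $[0,\infty]$, with $U_m(0)=y^{m-1}$ and $U_m(\infty)=y^m$. The recursion \eqref{scheme} with $\eps=0$ involves only the data listed in the theorem.

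Suppose that the uniform bound fails along sequences $\eps_j\downarrow0$ and $t_j\ge0$. Passing to a subsequence, assume that each $t_j/s_m^{\eps_j}$ has a limit in $[0,\infty]$. If one of these limits is a number $c\in(0,\infty)$, then $\widehat U^{\eps_j}(t_j)\to U_m(c)$ for the corresponding $m$. This contradicts Proposition~\ref{limit}(i). Otherwise, $s_m^{\eps_j}\ll t_j\ll s_{m+1}^{\eps_j}$ for some $m$, and $\widehat U^{\eps_j}(t_j)\to y^m$. This contradicts (H$_m$). \qed
\\

\noindent{\it Proof of Theorem~\ref{main}.} Equation \eqref{shapley} is positively homogeneous, so we may assume that $\|g\|\le1$. By Proposition~\ref{regular}, Theorem~\ref{abstract} applies to $\Phi^{\eps,+}$ and to $\Phi^{\eps,-}$, with the same functions $U_m$. Hence
\[
\widehat U^\eps-o(1)\le\underline u^\eps\le\overline u^\eps\le\widehat U^\eps+o(1)
\]
uniformly in $t$. The maps $\Psi_i^{\eps,\pm}$ are nonexpansive and converge to a common limit $\Psi_i^0$. By \eqref{sandwich}, $v^\eps(t,x)-\Psi_i^0(\widehat U^\eps(t))\to0$ uniformly in $t\ge0$ and $x\in S_i$. Put $V_m(t,i)=\Psi_i^0(U_m(t))$. The subsequence argument of the previous proof shows that $\Psi_i^0(\widehat U^\eps(t))$ is uniformly close to the sum in the theorem. \qed
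\\

\noindent{\it Proof of Theorem~\ref{uniform}.} Let $N$ be the bound on the number of scales in Theorem~\ref{main}. Suppose that the statement fails for some $\mathcal G$ and $\delta$. For each integer $K$, choose a game for which no choice of $s_1,\dots,s_N$ works, and put $\eps=1/K$. Along a subsequence, the set $\K$ is constant, and the laws of the $\xi_k$ converge in $\mathcal G$. Along a further subsequence, each of the countably many monomials \eqref{mono} converges in $[0,\infty]$. Thus (a)--(c) hold.

Take the scales from Theorem~\ref{main}, repeating one of them if there are fewer than $N$. For these scales, there are $g^\eps$ with $\|g^\eps\|=1$ and times $t^\eps\le t'^{\,\eps}$ that violate the asserted inequality. We may assume that $g^\eps\to g$ and that all the ratios $t^\eps/s_m^\eps$ and $t'^{\,\eps}/s_m^\eps$ converge in $[0,\infty]$. Under either condition on $t$ and $t'$, these two ratios have the same limit for each $m$. The value is $1$-Lipschitz in $g$, so Theorem~\ref{main} shows that $v^\eps(t^\eps,i)-v^\eps(t'^{\,\eps},i)\to0$. This is a contradiction. \qed
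\\

\noindent{\it Proof of Corollary~\ref{linear}.} Proposition~\ref{regular} does not involve the variables $\xi_k$. Hence the scales and the maps $R_{m,h}$ and $\Pi_m$ are defined for the whole family. Consider a subsequence along which (b) holds, and assume that $\|g\|\le1$. We claim that $y^m=\Pi_mg$.

Let $u^\eps$ be the reference solution, let $s_m^\eps\ll\sigma\ll s_{m+1}^\eps$, and put $\tilde u=\int_0^\infty e^{-r}u^\eps(\sigma r)\,dr$. By (H$_m$) and bounded convergence, $\tilde u\to y^m$. Since $\Phi^\eps$ is now linear, \eqref{ref} gives
\[
\tilde u_k=(1-f_k)g_k+f_k\Phi_k^\eps(\tilde u),\qquad f_k=\E\,e^{-\tau_k^\eps\xi_k/\sigma}.
\]
If $\tau_k^\eps\ll\sigma$, put $\tau'_k=\sigma(1-f_k)/f_k\sim\tau_k^\eps$ and $g'_k=g_k$. If $\tau_k^\eps\gg\sigma$, then $f_k\to0$. In this case, put $\tau'_k=\tau_k^\eps$ and
\[
g'_k=\tilde u_k-\sigma\big(\Phi_k^\eps(\tilde u)-\tilde u_k\big)/\tau_k^\eps=g_k+o(1).
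\]
With these choices, $\tilde u=R_\sigma(P^\eps,\tau')g'$. By Lemma~\ref{cont} and (R3), $\tilde u\to\Pi_mg$, which proves the claim.

Thus the limit $\Psi_i^0(\Pi_mg)$ between two consecutive scales does not depend on the subsequence. If no $\tau_k^\eps$ is commensurate with $s_m^\eps$, then $U_m$ is determined by $U_m(0)=\Pi_{m-1}g$ and the limits in (R1) and (R2). So it does not depend on the subsequence either. Both assertions follow. \qed

\end{document}
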